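\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\B}[1]{\mathbf{#1}}
\begin{document}

\title{On Riemann surfaces of genus $g$ with $kg$ automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study groups of order $kg$ acting on Riemann surfaces of genus $g\geq2$, for all integers $k$ at once. For $k\geq4$ we find, in every genus, all the orders and signatures that occur. Apart from one uniparametric family and three series of curves, such actions exist in exactly $23$ genera, the largest being $120$. For arbitrary $k\geq1$ we prove that the group preserves a pair of points as soon as $g>851928$, and that this bound is sharp.
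\end{abstract}

\section{Introduction}

How much of a compact Riemann surface is determined by its genus $g\geq2$ and the number of its automorphisms? Bujalance, Costa and Izquierdo \cite{BCI} proved that, for $g\neq3,6,12,15,30$, the surfaces with exactly $4g$ automorphisms form a single uniparametric family $\mathcal F_g$, with dihedral group and signature $(2,2,2,2g)$. Here we replace $4g$ by an arbitrary multiple $kg$, we allow subgroups of the full automorphism group, and we exclude no genus.

Call an action of a group of order $kg$ \emph{standard} if it leaves invariant a set of two points, and \emph{exceptional} otherwise. For $k\geq4$ the surfaces with a standard action are
\begin{align*}
X_\lambda&:\ w^2=z(z^{2g}+\lambda z^g+1),&&\lambda\neq\pm2,\\
Y_3&:\ w^3=z^{g}+z^{-g}-2,&&3\nmid g,\\
Y_5&:\ w^5=z^{g/2}+z^{-g/2}-2,&&g\text{ even},\ 5\nmid g.
\end{align*}
The curve $X_0$ is the Wiman curve of type II. Our main result, Theorem \ref{main}, gives all the genera, orders and signatures of exceptional actions with $k\geq4$. Such actions exist if and only if $g$ belongs to
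\[
\mathcal E=\{2,3,4,5,6,7,8,10,12,14,15,16,20,24,30,32,40,48,56,63,72,84,120\}.
\]
In any other genus, a surface with exactly $kg$ automorphisms, $k\geq4$, is $X_\lambda$ with $\lambda\neq0$, or $Y_5$, $Y_3$ or $X_0$, and $k$ is $4,5,6$ or $8$ respectively. The last exception is the single curve $z^6w^{25}+z^6+w^{25}=1$, of genus $120$. The case $k=4$ recovers the theorem of \cite{BCI} without the MAGMA calculations used there.

For $k\leq3$ we do not list the exceptional actions, but we find the optimal bound valid for all $k\geq1$. If $g>851928$, every action of a group of order divisible by $g$ is standard, and this fails for $g=851928$ (Theorem \ref{bound}).

The study of orders of the form $ag+b$ for large $g$ goes back to Kulkarni \cite{K1}, who also characterized $X_0$, for $g\neq3$, by its automorphism of order $4g$ \cite{K2}. The triangular actions of order $4g$ are described in \cite{BCCI}, and equations for $\mathcal F_g$ in prime genus appear in \cite{RC}. Reyes-Carocca and Speziali \cite{RS} treat the order $3g$ when $g$ is odd or twice a prime, and they find the curve $Y_3$. Dionigi, Giulietti and Timpanella \cite{DGT} obtain the series of orders $5g$, $6g$ and $8g$ under the hypothesis that the group has a cyclic subgroup of index two. Thus the standard surfaces above are known. What we add is the exact determination of the cases in which there are others. The use of cyclic Sylow subgroups is borrowed from the theory of regular maps, see \cite{CST,LL}. For $g\leq5$ we quote the known classifications \cite{Br,Bo,KK}. Conder's computer census \cite{Co} contains the actions of order greater than $4(g-1)$ for $g\leq101$; our proofs do not use it.

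\section{Preliminaries}

\subsection{Signatures and generating vectors}

Let $G$ be a group of $N=kg$ automorphisms of a Riemann surface $X$ of genus $g\geq2$. Then $X/G$ is uniformized by a Fuchsian group of signature $(h;+;[m_1,\dots,m_r])$, the short orbits of $G$ have lengths $N/m_i$, and the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2h-2+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)=\frac2k-\frac2N .
\end{equation}
If $h=0$ we abbreviate the signature to $(m_1,\dots,m_r)$; the order of the periods is immaterial. Actions with this signature are given by \emph{generating vectors} $(x_1,\dots,x_r)$: the $x_i$ generate $G$, have orders $m_i$, and $x_1\cdots x_r=1$. If $r=3$, any two of the $x_i$ generate $G$, and the vector, up to automorphisms of $G$, determines $X$.

If $k\geq4$, the right side of (\ref{RH}) is less than $1/2$. Hence $h=0$ and the signature is triangular, or $(2,2,2,n)$, or $(2,2,3,n)$ with $n\leq5$.

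We put
\[
L=\mathrm{lcm}(m_1,\dots,m_r),\qquad \delta=N/L,
\]
and write $a_p$ for the largest power of the prime $p$ dividing $a$. By (\ref{RH}), $\delta$ divides $2g-2$. A Sylow $p$-subgroup of $G$ has a cyclic subgroup of index $\delta_p$. The dihedral group $D_n$ has order $2n$, and $L_2(q)=PSL(2,q)$.

\subsection{Sylow subgroups}

The group theory in this subsection is classical, see \cite{Go}. We denote by $O_{p'}(G)$ the largest normal subgroup of order prime to $p$, and we assume $h=0$.

\begin{lemma}\label{odd}
Let $p$ be an odd prime, and suppose that $G$ has a cyclic Sylow $p$-subgroup $P\neq1$.
\begin{enumerate}
\item If $G$ is not $p$-solvable, it has a non-abelian composition factor $T$ with $|T|_p=N_p$.
\item If $G$ is $p$-solvable, then $G/O_{p'}(G)=P\rtimes E_p$, where $E_p$ is cyclic of order dividing $p-1$ and acts without fixed points on $P\setminus\{1\}$. If $p\mid m_i$, the image of $x_i$ in $E_p$ is trivial. If $E_p=1$, then $N_p$ divides at least two periods.
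\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $M\lhd G$ has order and index divisible by $p$. The group $MP$ has a quotient of order $p$, so it is $p$-nilpotent by Burnside's transfer theorem. After factoring out $O_{p'}(M)$, the subgroup of order $p$ of $P$ becomes normal. Its centralizer is $p$-nilpotent, again by Burnside's theorem, and has abelian quotient. So $G$ is $p$-solvable. Therefore, if $G$ is not $p$-solvable, only one chief factor has order divisible by $p$. That factor is non-abelian, and it is simple because $P$ is cyclic.

2. In $G/O_{p'}(G)$ the largest normal $p$-subgroup contains its centralizer. Hence it is $P$, and $E_p$ is a $p'$-subgroup of $\Aut(P)$. The elements of $P\rtimes E_p$ of order divisible by $p$ lie in $P$. If $E_p=1$, the images of the $x_i$ generate the cyclic $p$-group $P$ and have product $1$, so at least two of them are generators.
\end{proof}

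\begin{lemma}\label{two}
Suppose that $G$ is solvable, $r=3$ and $4\nmid\delta$. Then either $\bar G=G/O_{2'}(G)$ is a $2$-group, or one of the following columns applies:
\[
\begin{array}{r|cccc}
\bar G&A_4&SL(2,3)&S_4&2.S_4\\
N_2&4&8&8&16\\
\text{the periods are, in some order, multiples of}&(2,3,3)&(3,3,4)&(2,3,4)&(2,3,8)
\end{array}
\]
\end{lemma}

\begin{proof}
The largest normal $2$-subgroup $F$ of $\bar G$ contains its centralizer and has a cyclic subgroup of index at most two. So $\Aut(F)$, and with it $\bar G$, is a $2$-group unless $F$ is $C_2^2$ or $Q_8$. These two cases give the listed groups. A generating vector of $A_4$ has orders $(2,3,3)$ or $(3,3,3)$, and the second possibility would give $4\mid\delta$. Involutions of $A_4$ lift to elements of order $4$ in $SL(2,3)$. A generating vector of $S_4$ has orders $(2,3,4)$ or $(4,3,4)$. In the last column some $x_i$ has order $8$ in $\bar G$, and it lies over a $4$-cycle.
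\end{proof}

\section{Standard actions of order $kg$, $k\geq4$}

The next proposition is essentially contained in \cite{BCI} and \cite{DGT}. We include a short proof.

\begin{proposition}\label{standard}
The standard actions with $k\geq4$ are the following:
\begin{enumerate}
\item $D_{2g}$ on $X_\lambda$, with signature $(2,2,2,2g)$;
\item a group of order $8g$ on $X_0$, with signature $(2,4,4g)$, and its cyclic and dicyclic subgroups of order $4g$, with signatures $(2,4g,4g)$ and $(4,4,2g)$;
\item $C_3\times D_g$ on $Y_3$, with signature $(2,6,3g)$, for $3\nmid g$;
\item $C_5\times D_{g/2}$ on $Y_5$, with signature $(2,10,5g/2)$, for $g$ even and $5\nmid g$.
\end{enumerate}
\end{proposition}

\begin{proof}
On each of these curves, lift the dihedral group generated by $z\mapsto1/z$ and a rotation $z\mapsto\zeta z$, of order $g$ for $X_\lambda$ and $Y_3$, $2g$ for $X_0$, and $g/2$ for $Y_5$. We obtain groups of orders $4g$, $6g$, $8g$ and $5g$ preserving the two points over $0$ and $\infty$.

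Conversely, let $G$ be standard. If $G$ fixes two points, it is cyclic with signature $(l,N,N)$. Then (\ref{RH}) gives $l=2$ and $k=4$, and the generating vector is unique up to automorphisms. Otherwise $G$ has an orbit of length two, and we may assume that $t=x_r$ generates a subgroup $H$ of index two.

\textbf{Case 1: $r=4$.} By (\ref{RH}) the signature is $(2,2,2,2g)$ and $k=4$. Exactly two of $x_1,x_2,x_3$ lie outside $H$, and the third is the central involution $t^g$. The two outside $H$ invert their product $t^{g-1}$, and hence invert $t$. So $G\cong D_{2g}$. The involution $t^g$ has $2g+2$ fixed points, so it is hyperelliptic. The group $G/\langle t^g\rangle\cong D_g$ acts on the sphere, and the branch points are the two poles of the rotation and one regular orbit. Thus $X\cong X_\lambda$.

\textbf{Case 2: $r=3$.} Both $x_1$ and $x_2$ lie outside $H$, so $m_1\leq m_2$ are even, and $1-1/m_1-1/m_2=2/k$. The solutions are $(4,4)$ and $(2,2q)$ with $q=2,3,5$.

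For $(4,4)$ we have $k=4$ and $x_1^2=(tx_1)^2=t^g$. So $x_1$ inverts $t$, the group is dicyclic, and the vector is unique.

For $(2,2q)$ the order of $t$ is $qs$, where $s=2g/(q-1)$. Write $x_1tx_1=t^a$. Then $x_2^{-2}=t^{a+1}$ has order $q$, so $s$ is an integer and $a=js-1$ with $q\nmid j$. The condition $a^2\equiv1\pmod{qs}$ becomes $js\equiv2\pmod q$. This determines $j$ modulo $q$, and it forces $q\nmid s$ if $q$ is odd. So there is at most one action, and it is the one constructed above.

Finally, the group of order $8g$ has subgroups of index two with signatures $(2,4g,4g)$ and $(4,4,2g)$. By uniqueness, these two actions take place on $X_0$.
\end{proof}

\section{Exceptional actions of order $kg$, $k\geq4$}

We shall prove that the exceptional actions are those of Table \ref{exc}. We first solve (\ref{RH}), then discard the solutions that are not in the table, and finally construct the remaining ones. We write $(m_1,\dots,m_r;N)$ for a signature together with a group order.

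\begin{table}[ht]
\centering\small
\begin{tabular}{r|p{13.2cm}}
$g$&$k$: signatures\\\hline
2&6: (3,4,4), (2,2,2,3);\ \ 12: (2,4,6), (3,3,4);\ \ 24: (2,3,8)\\
3&4: (3,4,12), (2,2,3,3);\ \ 7: (3,3,7);\ \ 8: (2,6,6), (3,3,6), (3,4,4), (2,2,2,3);\newline 16: (2,3,12), (2,4,6), (3,3,4);\ \ 32: (2,3,8);\ \ 56: (2,3,7)\\
4&5: (4,4,5), (2,2,2,5);\ \ 6: (3,4,6), (2,2,2,4);\ \ 9: (2,6,6), (3,3,6), (3,4,4), (2,2,2,3);\newline 10: (2,4,10);\ \ 15: (2,5,5);\ \ 18: (2,3,12), (2,4,6);\ \ 30: (2,4,5)\\
5&12: (3,3,5);\ \ 16: (2,5,5);\ \ 24: (2,3,10);\ \ 32: (2,4,5)\\\hline
6&4: (3,8,8), (4,6,6), (2,2,3,4);\ \ 6: (2,9,9);\ \ 8: (2,6,8);\ \ 10: (2,2,2,3);\newline 12: (2,4,9);\ \ 20: (2,4,6);\ \ 25: (2,3,10)\\
7&8: (2,7,7);\ \ 72: (2,3,7)\\
8&6: (2,8,12), (3,4,8);\ \ 9: (2,4,18);\ \ 21: (3,3,4);\ \ 42: (2,3,8)\\
10&6: (2,2,2,5);\ \ 18: (2,3,15);\ \ 36: (2,4,5)\\
12&4: (4,6,8);\ \ 5: (2,15,15);\ \ 7: (2,6,14), (3,3,14);\ \ 10: (2,4,15)\\
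14&78: (2,3,7)\\
15&4: (2,2,3,5);\ \ 8: (2,6,10), (3,3,10);\ \ 16: (2,3,20)\\
16&9: (2,6,8);\ \ 45: (2,3,8)\\
20&6: (2,10,12), (3,4,10)\\
24&5: (2,12,30), (2,15,20), (4,5,6);\ \ 6: (2,8,18);\ \ 7: (3,4,7);\ \ 9: (2,4,27)\\
30&4: (4,6,10)\\
32&5: (2,16,20)\\
40&9: (2,4,30), (3,4,5)\\
48&5: (2,12,40)\\
56&6: (2,8,21)\\
63&8: (2,7,9)\\
72&5: (2,18,20)\\
84&5: (2,14,30)\\
120&5: (2,12,50)
\end{tabular}
\caption{The exceptional actions of order $kg$, $k\geq4$.}\label{exc}
\end{table}

\begin{lemma}\label{list}
Let $g\geq6$ and $k\geq4$. If an exceptional action has signature $(l,m,n)$, with $l\leq m\leq n$, and $d=N/n$, then it appears as $(l,m):n_d$ in the following list.
\end{lemma}

\noindent The entries in boldface are those of Table \ref{exc}. The superscripts are explained in the proof of Proposition \ref{solv}.

\medskip
{\small\raggedright\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}
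\fbox{$k=4$}
$(3,7):21_4^*,28_6,35_{12},36_{14},39_{28},40_{42},41_{84}$;\quad
$(3,8):\B{8}_3,12_4^c,16_6^c,18_8,20_{12},21_{16},22_{24},23_{48}$;\quad
$(3,9):9_4^*,12_6,15_{12},16_{18},17_{36}$;\quad
$(3,10):10_6^c,12_{10},14_{30}$;\quad
$(3,11):11_{12},12_{22},13_{132}$;\quad
$(4,5):10_4^c,12_5,15_8,16_{10}^c,18_{20},19_{40}$;\quad
$(4,6):\B{6}_4,\B{8}_6,9_8,\B{10}_{12},11_{24}$;\quad
$(4,7):7_8^c,8_{14}^c,9_{56}$;\quad
$(5,5):8_{10}^c,9_{20}$;\quad
$(5,6):6_{10}^c$.

\fbox{$k=5$}
$(2,11):55_4,66_5,88_{10}^b,90_{11},99_{20},100_{22},105_{44},106_{55},108_{110},109_{220}$;\quad
$(2,12):20_3,\B{30}_4,36_5,\B{40}_6,45_8,48_{10}^b,\B{50}_{12},52_{15},54_{20},55_{24},56_{30}^b,57_{40}^b,58_{60}^b,59_{120}$;\quad
$(2,13):26_5^b,39_{20},40_{26},42_{65},43_{260}$;\quad
$(2,14):28_{10}^b,\B{30}_{14},34_{70}^b$;\quad
$(2,15):\B{15}_4,18_5,\B{20}_6,24_{10}^c,25_{12},26_{15},27_{20},28_{30},29_{60}$;\quad
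$(2,16):16_5^*,\B{20}_8,24_{20}^b,25_{32}^c,26_{80}^b$;\quad
$(2,17):24_{170}$;\quad
$(2,18):18_{10}^b,\B{20}_{18},21_{30},22_{90}^b$;\quad
$(2,19):19_{20}^b,20_{38},21_{380}$;\quad
$(3,4):20_3,30_4,36_5,40_6,45_8,48_{10}^b,50_{12},52_{15},54_{20},55_{24},56_{30},57_{40},58_{60},59_{120}$;\quad
$(3,5):9_5,10_6,12_{10},13_{15},14_{30}$;\quad
$(3,6):6_5^b,9_{20}$;\quad
$(3,7):7_{15},8_{210}$;\quad
$(4,4):8_{10}^b,9_{20}^b$;\quad
$(4,5):5_8^c,\B{6}_{20}$.

\fbox{$k=6$}
$(2,7):14_3^b,21_4,28_6^b,30_7,35_{12},36_{14},38_{21},39_{28},40_{42},41_{84}$;\quad
$(2,8):\B{12}_4,16_6^b,\B{18}_8,20_{12}^b,\B{21}_{16},22_{24}^b,23_{48}^b$;\quad
$(2,9):\B{9}_4,12_6,14_9,15_{12},16_{18}^c,17_{36}$;\quad
$(2,10):10_6^b,\B{12}_{10},14_{30}^b$;\quad
$(2,11):11_{12}^b,12_{22},13_{132}$;\quad
$(3,4):\B{8}_6,9_8,\B{10}_{12},11_{24}$;\quad
$(3,5):6_{10},7_{30}$;\quad
$(4,4):5_{12}^b$.

\fbox{$k=7$}
$(2,5):35_4,42_5,50_7,56_{10},60_{14},63_{20},65_{28},66_{35},68_{70},69_{140}$;\quad
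$(2,6):\B{14}_6,18_{14},20_{42}^b$;\quad
$(2,7):10_7,12_{14},13_{28}$;\quad
$(2,8):8_7^b,11_{112}^b$;\quad
$(2,9):9_{28}^b$;\quad
$(3,3):\B{14}_6,15_7,18_{14},19_{21}^b,20_{42}$;\quad
$(3,4):\B{7}_{24}$;\quad
$(3,5):5_{21}$;\quad
$(4,4):4_{14}^b$.

\fbox{$k=8$}
$(2,5):15_8,16_{10}^c,18_{20},19_{40}$;\quad
$(2,6):\B{8}_6,9_8,\B{10}_{12},11_{24}$;\quad
$(2,7):\B{7}_8,8_{14}^c,\B{9}_{56}$;\quad
$(3,3):8_6^c,9_8,\B{10}_{12},11_{24}$.

\fbox{$k=9$}
$(2,4):\B{18}_4,24_6^*,\B{27}_8,28_9,\B{30}_{12},32_{18}^*,33_{24}^*,34_{36}^*,35_{72}^c$;\quad
$(2,5):10_9^*,12_{30}^c$;\quad
$(2,6):\B{8}_{18}$;\quad
$(2,7):7_{36}^c$;\quad
$(3,3):7_9^*,8_{18}^c$;\quad
$(3,4):\B{5}_{72}$.

\fbox{$k=10$}
$(2,4):12_5,\B{15}_8,16_{10}^b,18_{20}^b,19_{40}^b$;\quad
$(2,5):8_{10}^c,9_{20}$;\quad
$(2,6)$ and $(3,3):6_{10}^b,7_{30}^b$;\quad
$(3,4):4_{15}^b$.

\fbox{$k=11$}
$(2,4):11_8^c,12_{11}^b,14_{44}^b$;\quad
$(2,6)$ and $(3,3):6_{22}^b$;\quad
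$(3,4):4_{33}^b$.

\fbox{$k=12$}
$(2,4):\B{9}_8,10_{12}^b,11_{24}^b$.

\fbox{$k\geq13$, $n\geq13$} Here $(l,m)=(2,3)$.\quad
$k=13:\ 26_3,39_4,52_6,65_{12},66_{13},72_{26},74_{39},75_{52},76_{78},77_{156}$;\quad
$k=14:\ 21_4,28_6,30_7,35_{12},36_{14},38_{21},39_{28},40_{42},41_{84}$;\quad
$k=15:\ 18_5,20_6,24_{10}^b,25_{12},26_{15},27_{20},28_{30},29_{60}$;\quad
$k=16:\ 16_6^c,18_8,\B{20}_{12},21_{16},22_{24},23_{48}$;\quad
$k=17:\ 17_{12},18_{17},20_{102}$;\quad
$k=18:\ 14_9,\B{15}_{12},16_{18}^c,17_{36}$;\quad
$k=19:\ 16_{114}^c$;\quad
$k=20:\ 14_{30}$;\quad
$k=22:\ 13_{132}$.

\fbox{$k\geq13$, $n\leq12$}
$(2,3):7_{60},\B{7}_{72},7_{132},\B{7}_{156},7_{240},7_{324},7_{492},7_{996}$,
$8_{30}^b,\B{8}_{42},8_{66}^b,\B{8}_{90},8_{138}^b,8_{282}^b$,
$9_{20},9_{32},9_{44},9_{68},9_{140}$,
$\B{10}_{15},10_{27},10_{42},10_{87}$,
$11_{12},11_{24},11_{156}$,
$12_{10}^c,12_{14}^c,12_{22}^c,12_{46}^c$;\quad
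$(2,4):5_{56}^c,\B{5}_{72},5_{152}^c,5_{312}^c,\B{6}_{20},6_{28}^b,6_{44}^b,6_{92}^b$,
$7_{16}^*,7_{72}^c,8_{14}^b,8_{30}^b,9_{56}^b,10_{52}^b$;\quad
$(2,5):5_{36}^c,5_{76}^c,6_{35}$;\quad
$(3,3):4_{30}^b,\B{4}_{42},4_{66}^b,4_{138}^b,5_{42}$.
\par}

\begin{proof}
If $d=2$ the action is standard. If $d=1$ then $G$ is cyclic, so $N=4g$ by Wiman's bound $N\leq4g+2$, and $1/l+1/m=1/2+1/N$. Either $(l,m)=(2,N)$, which is standard, or $N\in\{6,12,30\}$, which is impossible for $g\geq6$. So $d\geq3$.

Put $1/c=1-1/l-1/m-2/k$. Equation (\ref{RH}) becomes
\begin{equation}\label{cd}
N=c(d-2),\qquad n=c(d-2)/d .
\end{equation}
Since $d\geq3$ and $n\geq m$, we have $1/l+1/m<1-2/k<1/l+2/m$, which leaves finitely many pairs $(l,m)$ for each $k$. If $c=u/v$ in lowest terms, then $d\mid2u$ and $d\equiv2\pmod v$. We run through these $d$ and keep those for which $n$ is an integer, $n\geq m$, $N\geq6k$, and $k,l,m$ divide $N$. This gives the list for $k\leq12$.

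If $k\geq13$ then $1-1/l-1/m-1/n<2/13$, so the signature is $(2,3,n)$, $(2,4,n)$ with $n\leq10$, $(2,5,5)$, $(2,5,6)$, $(3,3,4)$ or $(3,3,5)$. For $(2,3,n)$ with $n\geq13$ we have $k\leq22$, and we use (\ref{cd}) again. For each of the other signatures $N=\rho(g-1)$ with $\rho$ a fixed rational number, and $g$ must divide the numerator of $\rho$.
\end{proof}

Almost all of these solutions are ruled out by three arithmetical conditions.

\begin{lemma}\label{tests}
Let $r=3$ and let $p$ be an odd prime.
\begin{enumerate}
\item[(A)] Suppose that $G$ is $p$-solvable, $p\mid L$ and $p\nmid\delta$. Then either $N_p$ divides two periods, or $p$ divides just one period $m_i$ and the four numbers $p-1$, $N/m_i$, $m_j$ $(j\neq i)$ have a common factor greater than $1$.
\item[(B)] Suppose that $G$ is $p$-solvable, $p\nmid L$ and $N_p=p$. Then some divisor $e\geq3$ of $p-1$ divides the least common multiple of any two periods and is coprime to no period. If moreover $G$ is solvable, $4\mid e$ and $4\nmid\delta$, then $L_2$ divides two periods.
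\item[(C)] Suppose that $G$ is solvable, $4\nmid\delta$ and some period is odd. Then either $N_2$ divides two periods, or $N_2$ and the periods fit a column of Lemma \ref{two}. In the last two columns, either $3\mid\delta$ or $3$ divides only one period.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) If $E_p=1$, apply Lemma \ref{odd}. If $E_p\neq1$, at most one generator $x_i$ is trivial in $E_p$, so $p$ divides only $m_i$. Then $|E_p|$ divides the index $N/m_i$ of $\langle x_i\rangle$, and each of the other two generators generates $E_p$.

(B) Take $e=|E_p|$. If $x_i$ were trivial in $E_p$, it would be trivial in $P\rtimes E_p$, and this group would be generated by one element of order prime to $p$. So all three $x_i$ are non-trivial in $E_p$. This gives the first assertion. Under the further hypotheses $\bar G$ maps onto $C_4$. By Lemma \ref{two} it is a $2$-group, and since it has a cyclic subgroup of index at most two, it is cyclic, $C_{2^a}\times C_2$ or modular. In these groups the elements of non-maximal order form a proper subgroup, which contains at most one of the three generators.

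(C) If $\bar G$ is a $2$-group, one generator is trivial in it, and each of the other two generates it. Otherwise Lemma \ref{two} applies. In the last two columns $G$ maps onto $S_3$. If $3\nmid\delta$, this gives $E_3\neq1$, and we argue as in (A).
\end{proof}

\begin{proposition}\label{solv}
If an entry of Lemma \ref{list} is realized by a solvable group, it belongs to Table \ref{exc}.
\end{proposition}

\begin{proof}
Consider the entries not in boldface, with $N=nd$. Those without a superscript violate (A), those marked $b$ violate (B), and those marked $c$ violate (C). For example, $(2,12,52;780)$ violates (A) for $p=13$, since $\gcd(12,15,2,12)=1$. The entry $(2,12,48;480)$ violates (B) for $p=5$, since $e=4$, $\delta=10$ and $16$ divides only one period. The entry $(2,15,24;240)$ violates (C), since $N_2=16$, $\delta=2$ and $3$ divides two periods. There remain the ten entries marked $*$.

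\textbf{Case 1:} $(3,7,21;84)$, $(3,3,7;63)$, $(2,5,10;90)$, $(2,4,33;792)$, $(2,4,34;1224)$. Let $p$ be the largest prime divisor of $N$, so that $N_p=p$. No group whose order is a prime power dividing $N/p$ has an automorphism of order $p$. As the Fitting subgroup contains its centralizer, $G$ has a normal subgroup $C_p$. The quotients have orders $12,9,18,72,72$. But they have generating vectors with orders dividing $(3,1,3)$, $(3,3,1)$, $(2,1,2)$, $(2,4,3)$, $(2,4,2)$, so their orders are at most $3,3,2,24,8$.

\textbf{Case 2:} $(2,4,7;112)$. Here $G/O_{7'}(G)\cong D_7$ and $|O_{7'}(G)|=8$. Since $GL(3,2)$ has no subgroup $D_7$, an element of order $7$ centralizes $O_{7'}(G)$. So $\langle x_3\rangle$ is normal, and the quotient, of order $16$, is generated by the involution $x_1$. This is absurd.

\textbf{Case 3:} $(3,9,9;36)$. Here $E_3=1$ and $G=V\rtimes C_9$ with $|V|=4$. The element $x_1$ is the cube of an element of order $9$, so it centralizes $V$ and is central. Then $G=\langle x_1,x_2\rangle$ would be a $3$-group.

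\textbf{Case 4:} $(2,16,16;80)$. The Sylow $2$-subgroups are cyclic, so $x_1$ is an eighth power and is trivial in $E_5$. This contradicts the proof of (B).

\textbf{Case 5:} $(2,4,24;144)$, $(2,4,32;576)$. By Lemma \ref{two}, $\bar G$ is a $2$-group, so $M=O_{2'}(G)$ has order $9$. Let $t$ generate the Sylow $2$-subgroup of $\langle x_3\rangle$, and let $\iota$ be the involution in $\langle t\rangle$. If $n=32$, then $\iota$ centralizes $M$ because $\Aut(M)$ has no element of order $16$. If $n=24$, then $t$ centralizes the subgroup $\langle x_3^8\rangle$ of order $3$ of $M$, so $t^2$ and $\iota$ centralize $M$. As $\langle t\rangle$ has index two in a Sylow $2$-subgroup, $\iota$ is central in $G$ and $x_2^2\in\iota M$. Hence $x_2^2=\iota$. Then $G/\langle\iota\rangle$ is dihedral and $N\leq2n$, a contradiction.
\end{proof}

\begin{proposition}\label{nonsolv}
If an entry of Lemma \ref{list} is realized by a non-solvable group, it belongs to Table \ref{exc}.
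\end{proposition}

\begin{proof}
All entries have $N\leq23980$. We compare them with the orders of the non-abelian simple groups in this range \cite{At}. The orders of $A_7$ and $L_2(16)$ divide $N$ only for $(2,4,35;2520)$ and $(2,17,24;4080)$. There $G$ would be the simple group itself, which has no element of order $n$. The only other simple groups whose order divides some $N$ are the following, given with the indices of their maximal cyclic subgroups:
\[
{\small\begin{array}{c|cccccc}
T&A_5&L_2(7)&A_6&L_2(8)&L_2(11)&L_2(13)\\
|T|&60&168&360&504&660&1092\\
\text{indices}&12,20,30&24,42,56&72,90,120&56,72,252&60,110,132&84,156,182
\end{array}}
\]
No $N$ is divisible by a product of two of these orders. So $G$ has a single non-abelian composition factor $T$, and $T\leq G/R\leq\Aut(T)$, where $R$ is the solvable radical. We have the following conditions.
\begin{enumerate}
\item[(D)] Each $N/m_i$ is a multiple of one of the three indices for $T$, and no period is coprime to $|T|$.
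\item[(E)] Let $p$ be an odd prime. If $p\nmid|T|$, then (A) and the first assertion of (B) hold for $p$. If $p\mid|T|$ and $p\nmid\delta$, then $N_p=|T|_p$.
\end{enumerate}
Indeed, the orbits of the preimage of $T$ on $G/\langle x_i\rangle$ have a common length, which is a multiple of the index of a cyclic subgroup of $T$. Also no $x_i$ lies in $R$, and $|\Aut(T)|$ has the same prime divisors as $|T|$. This proves (D), and (E) follows from Lemmas \ref{odd} and \ref{tests}.

Apply (D) first to $d$, then to $N/l$ and $N/m$, and then apply (E). Twelve entries with $|T|\mid N$ remain outside Table \ref{exc}, and they are listed in the three cases below. In all of them $T=A_5$, except that $T=L_2(7)$ for $(2,4,7;504)$, and $T$ may be $A_5$, $L_2(7)$ or $A_6$ for $(2,4,35;2520)$. Let $K$ be the last term of the derived series of $G$. If $\Aut(R)$ is solvable, then $K$ centralizes $R$ and is a perfect central extension of $T$.

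\textbf{Case 1:} $(2,5,5;180)$, $(2,5,12;360)$, $(2,4,7;504)$, $(2,4,35;2520)$. The order of $R$ is squarefree, so $\Aut(R)$ is solvable. Hence $|K|$ is $|T|$ or $2|T|$ (for $T=A_6$ we have $|R|=7$). In the first three entries $G/K$ has order $3$ or $6$. But the generator of odd order is trivial in $G/K$, so this group is generated by the involution $x_1$. In the last entry $|G/K|\in\{42,21,15,7\}$. Then $x_1$ and $x_2$ have order at most two in $G/K$, so $|G/K|$ is $1$ or an even divisor of $70$. Both conclusions are contradictory.

\textbf{Case 2:} $(2,3,8;240)$, $(2,4,8;240)$, $(3,3,4;120)$, $(2,4,10;120)$, $(2,8,20;240)$. In the last two entries $d=12$, which forces $G/R=A_5$. So the images of the generators in $S_5$ have orders dividing $(2,3,4)$, $(2,4,4)$, $(3,3,2)$, $(2,2,5)$, $(2,2,5)$ respectively. They generate a solvable group, a contradiction.

\textbf{Case 3:} $(3,8,20;240)$, $(2,16,24;480)$, $(2,12,56;1680)$. In the first entry $d=12$ and $G/R=A_5$. In the other two, non-solvability forces the images in $S_5$ to have orders $(2,4,6)$ and $(2,6,4)$, so $G/R=S_5$. Comparing orders, we see that $R$ is the subgroup of $\langle x_3\rangle$ of order $4$, $4$, $14$ respectively. Thus $K$ is $A_5$ or $SL(2,5)$, and the preimage $KR$ of $A_5$ is a central product without elements of order $8$. This excludes the first two entries, where $KR$ contains $x_2$ and $x_2^2$ respectively. In the third, $KR$ contains $x_3^2$, of order $28$, so $KR=SL(2,5)\times C_7$. The only involution of this group lies in $R$. But $x_2$ and $x_3$ map to odd permutations, so $x_1\in KR\setminus R$, a contradiction.
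\end{proof}

\begin{proposition}\label{quad}
An exceptional action with $g\geq6$, $k\geq4$ and four periods belongs to Table \ref{exc}.
\end{proposition}

\begin{proof}
The signature $(2,2,2,n)$ is standard if $k=4$. For $k=5,6,7$ we use (\ref{cd}) with $1/c=1/2-2/k$, and for $k\geq8$ we have $n=3$ and $N=12(g-1)$. For $(2,2,3,n)$ with $n=3,4,5$ we get $g=6,6,15$. The solutions outside Table \ref{exc} are $(2,2,3,3;30)$ and $(2,2,2,n;N)$ with
\[
(n,N)=(6,30),\ (8,80),\ (9,180),\ (4,56),\ (3,132).
\]
In each case $G$ is solvable (for $N=180$ use Lemma \ref{odd} with $p=3$). The largest prime $p$ dividing $N$ satisfies $N_p=p$ and $p\nmid L$, and $E_p$ is generated by involutions. So $G/O_{p'}(G)\cong D_p$, and each $x_i$ maps to the identity or to a reflection. Two reflections with product $1$ do not generate $D_p$, so all four $x_i$ map to reflections. In particular all periods are even, which leaves $(6,30)$, $(8,80)$ and $(4,56)$.

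Now $O_{p'}(G)$ has order $3$, $8$ or $4$ and has no automorphism of order $p$, so $C_p\lhd G$. For $N=30$ the quotient $G/C_p$ would be cyclic of order $6$ and generated by involutions, which is impossible. In the other two cases $\langle x_4\rangle$ has index two in $G/C_p$, so it contains one of $x_1,x_2,x_3$. That element equals $x_4^{n/2}$ in $G/C_p$. It is therefore a square there, and is trivial in $E_p$, a contradiction.
\end{proof}

We turn to existence. In the next lemma, entries of order $1$ are allowed.

\begin{lemma}\label{build}
Let $(y_1,\dots,y_r)$ be a generating vector of a group $H$, and let $u$ be a power of an odd prime $p\nmid|H|$.
\begin{enumerate}
\item If there is a non-trivial homomorphism $\chi:H\to C_{p-1}$ with $\chi(y_i)=1$, then a group of order $u|H|$ has a generating vector with the same orders, except that the $i$-th is multiplied by $u$.
\item The group $C_u\times H$ has a generating vector with the same orders, except that two prescribed ones are multiplied by $u$.
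\end{enumerate}
In both cases the new vector maps onto the old one.
\end{lemma}

\begin{proof}
Let $C_u=\langle t\rangle$. For 1, form $C_u\rtimes_\chi H$ and choose $j$ with $\chi(y_j)\neq1$. Replace $y_i$ by $ty_i$ and $y_j$ by $t'y_j$, where $t'\in C_u$ is chosen to keep the product equal to $1$. Then $t'y_j$ is conjugate to $y_j$, and $t$ is a power of $ty_i$. For 2, multiply the two entries by $t$ and $t^{-1}$.
\end{proof}

\begin{proposition}\label{exist}
Each of the $49$ entries of Table \ref{exc} with $g\geq6$ is realized by an exceptional action.
\end{proposition}

\begin{proof}
In these entries every orbit has at least three points. So it suffices to find a group of order $kg$ with the required generating vector.

Twenty-two entries come from one or two applications of Lemma \ref{build} to the following groups, where $SD_n$ is semidihedral of order $n$. Part 2 of the lemma is used for a new prime that divides two periods, and part 1 otherwise.
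\begin{center}\small
\begin{tabular}{ll|p{10.2cm}}
$H$&vector&signatures obtained\\\hline
$C_8$&(1,8,8)&(3,8,8)\\
$D_2$&(2,2,2)&(2,6,14), (2,14,30)\\
$D_4$&(2,2,4)&(4,6,6), (2,4,18), (2,10,12), (2,12,30), (4,6,10), (2,18,20), (2,12,50)\\
$D_8$&(2,2,8)&(2,6,8) in genus 6, (2,8,18)\\
$SD_{16}$&(2,4,8)&(2,8,12), (4,6,8), (2,12,40)\\
$SD_{32}$&(2,4,16)&(2,16,20)\\
$A_4$&(2,3,3)&(2,15,15), (3,3,14)\\
$S_4$&(2,3,4)&(2,15,20), (2,4,15)\\
$GL(2,3)$&(2,3,8)&(2,8,21)\\
$S_3\wr C_2$&(2,4,6)&(2,4,30)
\end{tabular}
\end{center}
The last vector is given by $y_1=(14)(25)(36)$ and $y_3=(12)(456)$.

Next we pair the vectors of two groups over a common quotient: $A_4$ and $C_9$ over $C_3$; $S_4$ and $D_9$ over $S_3$; $S_4$ and $D_{27}$ over $S_3$; $S_3\wr C_2$ and $D_8$ over $D_4$. The order of each fibre product is the least common multiple of the orders of its two factors, so the paired vector generates it. This gives $(2,9,9;36)$, $(2,4,9;72)$, $(2,4,27;216)$ and $(2,6,8;144)$. The affine group of $\mathbb F_8$ gives $(2,7,7;56)$, and the Fermat quintic gives $(2,3,10;150)$.

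The binary octahedral and icosahedral groups have generators with $a^2=b^3=c^n=abc=-1$, for $n=4,5$. The vector $(a,-b,c)$ gives $(3,4,8;48)$ and $(3,4,10;120)$. Adjoin to the second group a central element $i$ with $i^2=-1$. Then $(ia,-b,-ic)$ gives $(2,3,20;240)$, and the subgroup $SL(2,5)$ acts with signature $(3,3,10)$. Multiplying two entries of a $(2,3,5)$ vector of $A_5$ by a central element and its inverse, we get $(2,6,10)$ for $C_2\times A_5$ and $(2,3,15)$ for $C_3\times A_5$.

Every element of $A_5$, and every transposition of $S_4$, is a product of two involutions of that group. Splitting one entry of a $(2,3,5)$ or $(2,3,4)$ vector gives the four entries with four periods. In $S_5$, the generating pairs $(15)(24),(1234)$ and $(12345),(1234)$ give $(2,4,6)$ and $(4,5,6)$.

By \cite{Ma}, any three elements of $\mathbb F_q$ are the traces of three matrices of $SL(2,q)$ with product $1$. So there are triples with product $1$ and orders $(3,4,7)$ in $L_2(7)$, $(2,3,7)$ and $(2,7,9)$ in $L_2(8)$, $(2,4,5)$ and $(3,4,5)$ in $L_2(9)$, and $(2,3,7)$ in $L_2(13)$. For $(2,3,8)$ in $PGL(2,7)$ and $PGL(2,9)$, take $x_2=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$, with $x_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $x_1=\left(\begin{smallmatrix}a&1-a\\a&-a\end{smallmatrix}\right)$ respectively, where $a=-1-\sqrt{-1}\in\mathbb F_9$. By Dickson's list of subgroups, none of these triples lies in a proper subgroup. Finally, the subgroup $L_2(7)$ of $PGL(2,7)$ acts with signature $(3,3,4)$.
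\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Riemann surface of genus $g\geq2$ and let $G\leq\Aut(X)$ have order $kg$, where $k\geq4$ is an integer. Then either $(X,G)$ is one of the standard actions of Proposition \ref{standard}, or $g$, $k$ and the signature appear in Table \ref{exc}. Every entry of the table is realized by an exceptional action. In particular, exceptional actions with $k\geq4$ exist in genus $g$ if and only if $g\in\mathcal E$.
\end{theorem}

\begin{proof}
For $g\geq6$, combine Lemma \ref{list} with Propositions \ref{standard}, \ref{solv}, \ref{nonsolv}, \ref{quad} and \ref{exist}. The first four rows of the table are read from the classifications of group actions in genera $2$ and $3$ \cite{Br}, $4$ \cite{Bo} and $5$ \cite{KK}.
\end{proof}

\begin{corollary}
Let $g\notin\mathcal E$ and $k\geq4$. The Riemann surfaces of genus $g$ with exactly $kg$ automorphisms are the $X_\lambda$ with $\lambda\neq0,\pm2$ if $k=4$; the curve $Y_5$ if $k=5$, $g$ is even and $5\nmid g$; the curve $Y_3$ if $k=6$ and $3\nmid g$; and $X_0$ if $k=8$. In all other cases there are none.
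\end{corollary}

\begin{proof}
If $X$ has a group of order $kg$, Theorem \ref{main} applies also to $\Aut(X)$, which therefore has order $4g$, $5g$, $6g$ or $8g$. It remains to decide when $X_\lambda$ has $8g$ automorphisms. In that case $\Aut(X_\lambda)$ preserves the two points over $0$ and $\infty$, since they form the only pair preserved by $D_{2g}$. Their stabilizer induces a rotation of order $2g$ of the $z$-sphere, and this forces $\lambda=0$.
\end{proof}

\begin{remark}
The integers $k\geq4$ for which some surface of some genus $g\geq2$ has a group of $kg$ automorphisms are exactly
\[
4,5,6,7,8,9,10,12,15,16,18,20,21,24,25,30,32,36,42,45,56,72,78.
\]
\end{remark}

\begin{remark}
An entry of Table \ref{exc} may be realized by more than one group or surface, and we have not counted them. For $g\leq101$ the actions can be found in \cite{Co}. The only entry beyond that range, $(2,12,50;600)$, is realized by a single surface. Indeed $G$ is solvable, by Lemma \ref{odd} with $p=5$. By Lemmas \ref{odd} and \ref{two}, the quotients $G/O_{p'}(G)$ for $p=2,3,5$ are $D_4$, $D_3$ and $D_{25}$, and the image of the vector in each is unique up to automorphisms. Since $G$ embeds in their product, the vector of $G$ is unique. The surface is the smooth curve $z^6w^{25}+z^6+w^{25}=1$ in $\mathbb P^1\times\mathbb P^1$, with $G$ generated by $(z,w)\mapsto(e^{\pi i/6}z,1/w)$ and $(z,w)\mapsto(1/z,e^{\pi i/25}w)$.
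\end{remark}

\section{Groups of automorphisms of order divisible by $g$}

We now allow all $k\geq1$. The cases $k\leq3$ reduce to one Diophantine equation.

\begin{lemma}\label{egypt}
Let $N>851928$, and let $2\leq a_1\leq\dots\leq a_t$, with $t\leq5$, be divisors of $N$ such that $\sum1/a_i=1+2/N$. Then $a_t=N/2$, or $a_{t-1}=a_t=N$, or $(a_1,\dots,a_t;N)$ is one of
\[
(2,3,7,44,923;\ 1848\cdot923),\qquad\Big(2,3,7,43,n;\ \frac{3612\,n}{1806-n}\Big),
\]
with $n\in\{1799,1800,1802,1803,1804,1805\}$.
\end{lemma}

\begin{proof}
Put $\gamma_i=1-1/a_1-\dots-1/a_i$, and let $j$ be the first index with $\gamma_j\leq0$. If $\gamma_j=0$ then $\sum_{i>j}N/a_i=2$, which gives the first two alternatives. Assume $\gamma_j<0$. Then $-\gamma_j\leq2/N$, so $N\leq2a_1\cdots a_j$. Also $a_{i+1}<(j-i)/\gamma_i$ for $i<j$. The least positive values of $\gamma_1,\gamma_2,\gamma_3$ are $1/2,1/6,1/42$. So $j\leq4$ would give $N\leq2\cdot3\cdot5\cdot11\cdot41$. Hence $j=t=5$, and $(a_1,a_2;a_3)$ lies in one of the ranges
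\begin{gather*}
(2,3;7\text{--}17),\ (2,4;5\text{--}11),\ (2,5;5\text{--}9),\ (2,6;6\text{--}8),\ (2,7;7\text{--}8),\\
(3,3;4\text{--}8),\ (3,4;4\text{--}7),\ (3,5;5\text{--}6),\ (4,4;4\text{--}5),\ (4,5;5).
\end{gather*}
Write $\gamma_3=v/u$ in lowest terms, and put
\[
A=va_4-u,\qquad B=va_5-u,\qquad D=u(a_4+a_5)-va_4a_5 .
\]
These are positive integers, with $A\leq B$, $AB=u^2-vD$ and $N=2ua_4a_5/D$. Thus $A<u$ and
\begin{equation}\label{est}
a_4a_5=\frac{(u+A)(u+B)}{v^2}<\frac{u(u+A)^2}{Av^2},
\end{equation}
where the last expression decreases with $A$. In particular $N<2\,(u(u+1)/v)^2$, so $u(u+1)/v>652$. In the above ranges this happens only for $(2,3;a_3)$ with $a_3=7,11,13,17$, where $\gamma_3=1/42,\ 5/66,\ 7/78,\ 11/102$. In the last three cases $A\equiv-u\pmod v$ gives $A\geq4$, and then (\ref{est}) gives $N<500000$.

So $u=42$, $v=1$ and $AB=1764-D$, and the hypothesis on $N$ says that $a_4a_5>10142\,D$. If $A\geq3$, then (\ref{est}) gives $D\leq2$. Since $1763=41\cdot43$ and $1762=2\cdot881$, we get $a_4a_5=83\cdot85$, which is too small. If $A=2$, then $a_4=44$ and $a_5=924-D/2$, and the inequality forces $D=2$. If $A=1$, then $a_4=43$ and $a_5=1806-D$, and it forces $D\leq7$. In this last case $N/a_5=3612/D$ is an integer, so $D\neq5$.
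\end{proof}

We shall use the following consequence of the theorems of Suzuki \cite{Su} and Wong \cite{Wo}. A non-abelian simple group whose Sylow subgroups of odd order are cyclic, and whose Sylow $2$-subgroups have a cyclic subgroup of index two, is isomorphic to $L_2(\ell)$ for a prime $\ell\geq5$.

\begin{theorem}\label{bound}
Let $X$ be a Riemann surface of genus $g>851928$ and let $G\leq\Aut(X)$ have order divisible by $g$. Then $G$ leaves invariant a set of two points. In particular $G$ has a cyclic subgroup of index at most two, and $|G|/g\in\{1,2,3,4,5,6,8\}$. In genus $851928$ there is an action of a group of order $g$ with no invariant set of two points.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may assume $k\leq3$. Write (\ref{RH}) as
\[
\sum_{i=1}^r\frac1{m_i}=s+\frac2N,\qquad s=2h-2+r-\frac2k\in\tfrac13\mathbb Z .
\]
As $N>6$, we have $s\geq0$. If $s=0$, the short orbits contain two points in all, and the action is standard. If $s>0$, the inequality $s<r/2$ leaves the following possibilities. In each we modify the list of periods so that Lemma \ref{egypt} applies.
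\begin{itemize}
\item $s=1$, $r\leq5$. No change is needed.
\item $s=2$, $r=5$ or $6$. Either two periods equal $2$, and we delete them, or the periods are $(2,3,3,3,3,m)$ with $m\leq5$, which gives $N\leq60$.
\item $s=3$, $r=7$. At least four periods equal $2$, and we delete four of them.
\item $k=3$, $s=1/3$, $r\leq3$. We add two terms equal to $3$.
\item $k=3$, $s=4/3$, $r=4$. Some period equals $2$, and we replace it by $6$.
\item $k=3$, $s=7/3$, $r=5$. All periods equal $2$, which gives $N=12$.
\end{itemize}
The first two alternatives of Lemma \ref{egypt} give an orbit of length two or two fixed points. The seven remaining solutions have five terms, only one of them equal to $3$. So they can only be unmodified signatures, with $k=1$ and $h=0$. Then $\delta$ divides $\gcd(g,2g-2)$, so $\delta\leq2$.

For each of the seven we choose a prime power $q=N_p$ such that $p$ divides only the last period:
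\[
\begin{array}{c|ccccccc}
m_5&923&1799&1800&1802&1803&1804&1805\\\hline
q&71&257&5^2&53&601&41&19^2
\end{array}
\]
The first four periods are pairwise coprime, so $G$ has no non-trivial cyclic quotient in which $x_5$ is trivial. By Lemma \ref{odd}, $G$ is not $p$-solvable, and it has a non-abelian composition factor $T$ of order divisible by $q$. Since $\delta\leq2$, we have $T\cong L_2(\ell)$ for a prime $\ell\mid N$. From $q\mid\ell(\ell^2-1)/2$ we get $\ell=q$ or $\ell\geq2q-1$. No prime divisor of $N$ is as large as $2q-1$, so $\ell=q$ is prime. But then $|T|$ is divisible by $5$ if $q=41,71,601$, by $13$ if $q=53$, and by $2^8$ if $q=257$, whereas $N$ is not. This contradiction proves that the action is standard.

For sharpness, start with a generating vector of $D_4$ with orders $(2,1,1,4,2)$. Apply part 1 of Lemma \ref{build} to the last four entries, with $u=3,7,11,461$ and suitable characters of order two. We obtain a group of order $8\cdot3\cdot7\cdot11\cdot461=851928$ acting with signature $(2,3,7,44,922)$. Since
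\[
\frac12+\frac13+\frac17+\frac1{44}+\frac1{922}=1+\frac2{851928},
\]
the genus is $851928$. Every orbit has at least $924$ points.
\end{proof}

\end{document}
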